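\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\trl}{\vartriangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bF}{{\overline{\mathsf{F}}}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\aut}{\mathrm{aut}^{\R}_B(A)}
\newcommand{\autF}{\mathrm{aut}^{\R_\F}_{B_\F}(A_\F)}
\newcommand{\one}[1]{{#1}{}_{\scriptscriptstyle(1)}}
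\newcommand{\two}[1]{{#1}{}_{\scriptscriptstyle(2)}}

\title{The braided Leibniz rule and twisted gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aschieri, Landi and Pagani that
Drinfeld twisting commutes with taking braided derivations, and hence with
taking infinitesimal gauge transformations of an equivariant Hopf--Galois
extension. The braided Leibniz rule is written as a linear equation with
equivariant coefficients, on which the twist acts as a conjugation. The
argument is elementary and valid over any commutative ring. It includes the
module structures and the enveloping braided Hopf algebras.
\end{abstract}

\maketitle
\tableofcontents
\parskip=.75ex

\section{Introduction}

This paper is about the behaviour of braided gauge symmetries under twist
deformation. Let $A$ be a module algebra over a triangular Hopf algebra
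$(K,\R)$ and let $\F$ be a twist of $K$. One can deform the braided Lie
algebra $\Der(A)$ of braided derivations, or one can deform $A$ first and then
take derivations. Aschieri, Landi and Pagani proved that the results agree:
an explicit map
\[
\dd:\Der(A)_\F\longrightarrow\Der(A_\F)
\]
is an isomorphism of braided Lie algebras \cite[Thm.~5.19]{ALP}, and for a
noncommutative principal bundle it restricts to the infinitesimal gauge
transformations \cite[Prop.~8.1]{ALP}. All the twisted gauge Lie algebras of
\cite{ALP} are computed from this result, and it is the one we reprove.

For braided commutative $A$ the isomorphism of derivations had been obtained
by Barnes, Schenkel and Szabo \cite[Prop.~3.8]{BSS2}, who also allow
quasi-Hopf algebras (which we do not). They describe derivations as an
equalizer of internal homomorphisms and transport it along the equivalence of
braided closed monoidal categories constructed in \cite{BSS1}. Weber
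\cite{Weber} extended the isomorphism to the Cartan calculus of a braided
commutative algebra. The proof in \cite{ALP}, for arbitrary $A$, writes the
Leibniz rule as $[\psi,\ell_a]=\ell_{\psi(a)}$, with $\ell_a$ the left
multiplication by $a$, and lets the twist act on the pair $\psi\ot a$. It
therefore rests on two earlier computations with the antipode, which show that
$\Der(A)$ is $K$-stable \cite[Lem.~5.6]{ALP} and that $\dd$ is an isomorphism
of module algebras \cite[Prop.~4.6]{ALP}, and on the twisting of braided
commutators \cite[\S 5.4]{ALP}.

We start from another form of the Leibniz rule. With $m$ the product of $A$
and $\Psi$ the braiding of $A\ot A$, it reads
\begin{equation}\label{intro}
\psi\, m=m\,(\psi\ot\id)+m\,\Psi\,(\psi\ot\id)\,\Psi^{-1}.
\end{equation}
Here $K$ no longer acts on the unknown $\psi$. The coefficients $m$ and $\Psi$
are equivariant, so $\dd$ passes through them, while on $\psi\ot\id$ it
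produces a conjugation by $\F$. This conjugation changes $m$ and $\Psi$ into
the product and the braiding of $A_\F$. Thus \emph{applying $\dd$ to the
Leibniz rule of $A$ gives the Leibniz rule of $A_\F$}. The bijection between
derivations needs no commutators, no multiplicativity of $\dd$, no
$K$-stability of $\Der(A)$ and no equivalence of categories. One further use
of the twist condition shows that it preserves brackets.

The ingredients are known. The map $\dd$ goes back to \cite{GM,ADMW} and was
studied for linear maps between modules by Aschieri and Schenkel \cite{AS}.
The operator $\Psi(\psi\ot\id)\Psi^{-1}$ is their $\R$-tensor product
$\id\ot_\R\psi$ \cite[\S 5.2]{AS} (cf.\ \cite[\S 9.3]{Majid}), and the
deformation of $\psi\ot\id$ is computed in \cite[Ch.~13]{Schenkel}. Our
contribution is their application to the Leibniz rule. Every property of
$\dd$ that we use is proved below, each in a line or two.

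Section~\ref{sec:def} fixes conventions. In Section~\ref{sec:der} we establish
\eqref{intro} and use it to check that derivations form a braided Lie algebra.
The theorem is proved in Section~\ref{sec:twist}, and its consequences for
gauge transformations in Section~\ref{sec:gauge}. An independent appendix
gives a brief proof of the theorem of \cite{ALP} on the unbraided gauge group.

\section{Definitions and conventions}\label{sec:def}

We work over a commutative unital ring $\Bbbk$, with algebraic tensor
products. Throughout, $K$ is a Hopf algebra with coproduct
$\Delta(k)=\one{k}\ot\two{k}$, counit $\varepsilon$ and antipode $S$. A linear
map between left $K$-modules is \textbf{equivariant} if it is $K$-linear.
Tensor products of modules carry the action given by $\Delta$. A
\textbf{$K$-module algebra} is an algebra and $K$-module whose product $m$ and
unit are equivariant.

\subsection{Linear maps}
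Composition of maps is written as juxtaposition. An element $k\in K$ also
denotes the operator $v\mapsto k\trl v$ on any module, and elements of
$K\ot K$ denote operators on tensor products. The action on $\Hom(V,W)$ is
$k\trl\psi=\one{k}\,\psi\,S(\two{k})$. For linear maps $\psi,\phi$ and
equivariant maps $f,g$ one has
\begin{align}
k\,\psi&=(\one{k}\trl\psi)\,\two{k}\,,&
k\trl(\psi\phi)&=(\one{k}\trl\psi)(\two{k}\trl\phi)\,,\label{move}\\
k\trl(f\psi g)&=f\,(k\trl\psi)\,g\,,&
k\trl(\psi\ot\id)&=(k\trl\psi)\ot\id\,.\label{natural}
\end{align}
These are immediate from the definition and the antipode axiom. For instance,
the left side of the last one is
$k_{(1)}\psi S(k_{(4)})\ot k_{(2)}S(k_{(3)})$. In particular
$\End(V)=\Hom(V,V)$ is a $K$-module algebra.

\subsection{Braidings}
A \textbf{quasitriangular structure} is an invertible
$\R=\R^\alpha\ot\R_\alpha\in K\ot K$ with $\R\Delta(k)=\Delta^{cop}(k)\R$ and
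\begin{equation}\label{hex}
(\Delta\ot\id)\R=\R^\alpha\ot\R^\beta\ot\R_\alpha\R_\beta\,,\qquad
(\id\ot\Delta)\R=\R^\alpha\R^\beta\ot\R_\beta\ot\R_\alpha\,.
\end{equation}
With $\tau$ the flip, the braiding $\Psi=\tau\R:V\ot V\to V\ot V$ is then
equivariant and invertible. The structure is \textbf{triangular} if
$\R_{21}\R=1\ot1$, in which case $\Psi^2=\id$.

For $K$ triangular, a \textbf{braided Lie algebra} is a $K$-module $\g$ with
an equivariant bracket $\g\ot\g\to\g$ such that
\begin{equation}\label{lie}
[x,y]=-[\R_\alpha\trl y,\R^\alpha\trl x]\,,\qquad
[x,[y,z]]=[[x,y],z]+[\R_\alpha\trl y,[\R^\alpha\trl x,z]]\,.
\end{equation}
The \textbf{braided commutator} of a $K$-module algebra is
$[~,~]=m(\id-\Psi)$. It is preserved by equivariant multiplicative maps.

\subsection{Twists}
A \textbf{twist} is an invertible $\F=\F^\alpha\ot\F_\alpha\in K\ot K$ with
$(\varepsilon\ot\id)\F=1=(\id\ot\varepsilon)\F$, whose inverse
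$\bF=\bF^\alpha\ot\bF_\alpha$ satisfies
\begin{equation}\label{cocycle}
\one{\bF^\alpha}\bF^\beta\ot\two{\bF^\alpha}\bF_\beta\ot\bF_\alpha
=\bF^\alpha\ot\one{\bF_\alpha}\bF^\beta\ot\two{\bF_\alpha}\bF_\beta\,.
\end{equation}
From twist theory we take only the textbook facts needed to state the theorem
(see \cite[\S 2.3]{Majid} or \cite[\S 3.1]{AS}). The algebra $K$, with the same
counit and the coproduct $\Delta_\F(k)=\F\Delta(k)\bF=:k_{[1]}\ot k_{[2]}$, is
a Hopf algebra $K_\F$. If $\R$ is a (quasi)triangular structure of $K$, then
$\R_\F=\F_{21}\R\bF$ is one of $K_\F$. A $K$-module algebra $A$ becomes a
$K_\F$-module algebra $A_\F$, with the same action and unit and the product
$a\bullet_\F b=(\bF^\alpha\trl a)(\bF_\alpha\trl b)$. Finally, $\bF$ is a
twist of $K_\F$ which undoes these deformations.

In operator notation the twisted product and braiding are
\begin{equation}\label{twisted}
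m_\F=m\,\bF\,,\qquad \Psi_\F=\tau\R_\F=\F\,\Psi\,\bF\,.
\end{equation}
For a braided Lie algebra $\g$, we write $\g_\F$ for the same module with the
bracket $[~,~]_\F=[~,~]\,\bF$. By \eqref{twisted},
\begin{equation}\label{comm}
m(\id-\Psi)\,\bF=m_\F(\id-\Psi_\F)\,,
\end{equation}
so the twist of the braided commutator of $A$ is the braided commutator of
$A_\F$.

\section{Braided derivations in operator form}\label{sec:der}

Let $(K,\R)$ be quasitriangular and let $A$ be a $K$-module algebra. The space
$\Der(A)$ of \textbf{braided derivations} consists of the $\psi\in\End(A)$
such that, for all $a,b\in A$,
\begin{equation}\label{leibniz}
\psi(ab)=\psi(a)\,b+(\R_\alpha\trl a)\,(\R^\alpha\trl\psi)(b)\,.
\end{equation}

\begin{lem}\label{lem:L}
The space $\Der(A)$ is the kernel of $L:\End(A)\to\Hom(A\ot A,A)$,
\[
L(\psi):=\psi\,m-m\,(\psi\ot\id)-m\,\Psi\,(\psi\ot\id)\,\Psi^{-1}.
\]
\end{lem}

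\begin{proof}
By \eqref{move} and \eqref{hex},
$\R\,(\psi\ot\id)=(\one{\R^\alpha}\trl\psi)\,\two{\R^\alpha}\ot\R_\alpha
=\big((\R^\alpha\trl\psi)\ot\R_\alpha\big)\,\R$. Hence
\begin{equation}\label{second}
\Psi\,(\psi\ot\id)\,\Psi^{-1}=\R_\alpha\ot(\R^\alpha\trl\psi)\,,
\end{equation}
and $L(\psi)(a\ot b)=0$ is equation \eqref{leibniz}.
\end{proof}

The next proposition is \cite[Lem.~5.2, Lem.~5.6, Prop.~5.7]{ALP}. It serves
only to ensure that the objects in Theorem~\ref{thm:main} are braided Lie
algebras. With Lemma~\ref{lem:L} it can be proved as in the classical case.

\begin{prop}\label{prop:lie}
Let $(K,\R)$ be triangular. Every $K$-module algebra is a braided Lie algebra
under the braided commutator, and $\Der(A)$ is a braided Lie subalgebra of
$\End(A)$.
\end{prop}

\begin{proof}
Put $\psi_1=\psi\ot\id$, $\psi_2=\Psi\psi_1\Psi^{-1}$ and
$\sigma(\psi)=\psi_1+\psi_2$. Then $\psi$ is a braided derivation exactly when
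$\psi m=m\sigma(\psi)$. Since $\Psi^2=\id$, the operator $\sigma(\psi)$
commutes with $\Psi$.

The commutator is equivariant, and it is braided antisymmetric because
$\Psi^2=\id$. The maps $\ad_x=[x,\cdot\,]$ satisfy
$k\trl\ad_x=\ad_{k\trl x}$ and are braided derivations, since by \eqref{hex}
\begin{align*}
[x,yz]&=xyz-(\R_\beta\trl y)(\R_\alpha\trl z)(\R^\alpha\R^\beta\trl x)\\
&=[x,y]z+(\R_\beta\trl y)[\R^\beta\trl x,z]\,.
\end{align*}
Thus $\ad_x\,m(\id-\Psi)=m(\id-\Psi)\,\sigma(\ad_x)$, which is the Jacobi
identity in \eqref{lie}.

By \eqref{natural} the map $L$ is equivariant, so its kernel $\Der(A)$ is a
submodule. The multiplicative maps $\psi\mapsto\psi_1$ and $\psi\mapsto\psi_2$
are equivariant for the same reason, so they preserve commutators. By
\eqref{second}, \eqref{move} and \eqref{hex},
\[
\psi_2\,\phi_1=(\R_\beta\trl\phi)\,\R_\alpha\ot(\R^\alpha\R^\beta\trl\psi)
=(\R_\beta\trl\phi)_1\,(\R^\beta\trl\psi)_2\,.
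\]
Hence $[\psi_2,\phi_1]=0$ for all $\psi,\phi$, and $[\psi_1,\phi_2]=0$ by
antisymmetry. So $\sigma$ preserves commutators, and for
$\psi,\phi\in\Der(A)$ we get
$[\psi,\phi]\,m=m\,[\sigma(\psi),\sigma(\phi)]=m\,\sigma([\psi,\phi])$.
\end{proof}

\section{Twisting the Leibniz rule}\label{sec:twist}

\subsection{Twisting linear maps}
Let $\F$ be a twist of $K$. For any $K$-modules $V,W$ define
\begin{equation}\label{D}
\dd:\Hom(V,W)\to\Hom(V,W)\,,\qquad
\dd(\psi):=(\bF^\alpha\trl\psi)\,\bF_\alpha\,.
\end{equation}
As $K=K_\F$ as algebras, $V$ and $W$ are also $K_\F$-modules. So $\Hom(V,W)$
has a second action $k\trl_\F\psi=k_{[1]}\,\psi\,S_\F(k_{[2]})$, where $S_\F$
is the antipode of $K_\F$. We also put
$\psi\circ_\F\phi=(\bF^\alpha\trl\psi)(\bF_\alpha\trl\phi)$, which for $V=W$
is the product of $\End(V)_\F$.

\begin{prop}[cf.\ \cite{AS,Schenkel}]\label{prop:D}
The map $\dd$ is bijective, and
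\begin{enumerate}
\item[(i)] $\dd(f\psi g)=f\,\dd(\psi)\,g$ for equivariant $f,g$;
\item[(ii)] $\dd(k\trl\psi)=k\trl_\F\dd(\psi)$;
\item[(iii)] $\dd(\psi\ot\id_Z)=\bF\,(\dd(\psi)\ot\id_Z)\,\F$ for any
$K$-module $Z$;
\item[(iv)] $\dd(\psi\circ_\F\phi)=\dd(\psi)\,\dd(\phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Property (i) follows from \eqref{natural}, as $g$ commutes with $\bF_\alpha$.
By \eqref{move} and $\Delta(k)\bF=\bF\Delta_\F(k)$,
\[
k\,\dd(\psi)=(\one{k}\bF^\alpha\trl\psi)\,\two{k}\bF_\alpha
=\dd(k_{[1]}\trl\psi)\,k_{[2]}\,.
\]
So $k\trl_\F\dd(\psi)=\dd(k_{[1]}\trl\psi)\,k_{[2]}S_\F(k_{[3]})
=\dd(k\trl\psi)$, which is (ii).

Let $\dd'(\psi)=(\F^\alpha\trl_\F\psi)\,\F_\alpha$ be the map \eqref{D} for the
twist $\bF$ of $K_\F$. By (ii),
\[
\dd'\dd(\psi)=(\bF^\beta\F^\alpha\trl\psi)\,\bF_\beta\F_\alpha=\psi\,.
\]
Exchanging $(K,\F)$ with $(K_\F,\bF)$ gives $\dd\dd'=\id$.

Properties (iii) and (iv) are both the twist condition. By \eqref{move} and
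\eqref{natural},
\begin{align*}
\bF\,(\dd(\psi)\ot\id)&=(\one{\bF^\alpha}\bF^\beta\trl\psi)\,
   \two{\bF^\alpha}\bF_\beta\ot\bF_\alpha\,,\\
\dd(\psi\ot\id)\,\bF&=(\bF^\alpha\trl\psi)\,
   \one{\bF_\alpha}\bF^\beta\ot\two{\bF_\alpha}\bF_\beta\,,\\[.6em]
\dd(\psi\circ_\F\phi)&=(\one{\bF^\alpha}\bF^\beta\trl\psi)\,
   (\two{\bF^\alpha}\bF_\beta\trl\phi)\,\bF_\alpha\,,\\
\dd(\psi)\,\dd(\phi)&=(\bF^\alpha\trl\psi)\,
   (\one{\bF_\alpha}\bF^\beta\trl\phi)\,\two{\bF_\alpha}\bF_\beta\,,
\end{align*}
and in each pair the right sides agree by \eqref{cocycle}.
\end{proof}

\subsection{Twisting derivations}
In what follows $\Der(A_\F)$ is formed with respect to $(K_\F,\R_\F)$. Its
action is $\trl_\F$ and its bracket $[~,~]_{\R_\F}$ is the braided commutator
of $\End(A_\F)$.

\begin{thm}[{\cite[Thm.~5.19]{ALP}}]\label{thm:main}
Let $(K,\R)$ be a triangular Hopf algebra, $\F$ a twist of $K$ and $A$ a
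$K$-module algebra. Then $\dd$ restricts to an isomorphism
\[
\dd:\big(\Der(A)_\F,[~,~]_\F\big)\longrightarrow
\big(\Der(A_\F),[~,~]_{\R_\F}\big)
\]
of braided Lie algebras associated with $(K_\F,\R_\F)$.
\end{thm}

\begin{proof}
Let $L$ and $L_\F$ be the maps of Lemma~\ref{lem:L} for $A$ and $A_\F$. Take
$\psi\in\End(A)$ and put $\tilde\psi=\dd(\psi)$. Since $m$ and $\Psi^{\pm1}$
are equivariant, Proposition~\ref{prop:D}\,(i),\,(iii) and then
\eqref{twisted} give
\begin{equation}\label{key}
\begin{split}
\dd\big(L(\psi)\big)\,\bF
&=\tilde\psi\,m\bF-m\bF\,(\tilde\psi\ot\id)
  -m\Psi\bF\,(\tilde\psi\ot\id)\,\F\Psi^{-1}\bF\\
&=\tilde\psi\,m_\F-m_\F\,(\tilde\psi\ot\id)
  -m_\F\Psi_\F\,(\tilde\psi\ot\id)\,\Psi_\F^{-1}\\
&=L_\F(\tilde\psi)\,.
\end{split}
\end{equation}
As $\dd$ and $\bF$ are invertible, $\dd$ maps $\ker L=\Der(A)$ bijectively
onto $\ker L_\F=\Der(A_\F)$.

By (ii) and (iv), $\dd:\End(A)_\F\to\End(A_\F)$ is equivariant and
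multiplicative, so it preserves braided commutators. That of $\End(A)_\F$ is
$[~,~]_\F$, by \eqref{comm}.
\end{proof}

\begin{rem}
The axioms \eqref{lie} need not be checked for $\Der(A)_\F$: they are carried
over from $\Der(A_\F)$ by $\dd$. Note also that \eqref{key} uses neither the
triangularity of $\R$ nor the associativity of $m$.
\end{rem}

The module structures are preserved too. Let $\ell_a(b)=ab$, so that
$k\trl\ell_a=\ell_{k\trl a}$. Suppose that $A$ is quasi-commutative, that is,
$m\Psi=m$. Then $\Der(A)$ is a left $A$-module via $a\psi=\ell_a\psi$. Indeed,
multiply \eqref{leibniz} on the left by $c\in A$ and note that, by
\eqref{hex},
\begin{align*}
c\,(\R_\alpha\trl a)(\R^\alpha\trl\psi)(b)
&=(\R_\beta\R_\alpha\trl a)(\R^\beta\trl c)(\R^\alpha\trl\psi)(b)\\
&=(\R_\alpha\trl a)\big(\R^\alpha\trl(\ell_c\psi)\big)(b)\,.
\end{align*}
The twisted action on $\Der(A)_\F$ is $a\cdot_\F\psi=\ell_a\circ_\F\psi$.

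\begin{cor}[{\cite[Cor.~5.20]{ALP}}]
For quasi-commutative $A$, the isomorphism of Theorem~\ref{thm:main} is
$A_\F$-linear.
\end{cor}

\begin{proof}
By \eqref{D}, $\dd(\ell_a)(b)=a\bullet_\F b$. So
$\dd(a\cdot_\F\psi)(b)=a\bullet_\F\dd(\psi)(b)$ by
Proposition~\ref{prop:D}\,(iv).
\end{proof}

\section{Twisting gauge transformations}\label{sec:gauge}

Let $(K,\R)$ be triangular and let $H$ be a Hopf algebra, on which $K$ acts
trivially. Let $A$ be a $K$-module algebra and a right $H$-comodule algebra.
Assume that the coaction $\delta:A\to A\ot H$ is equivariant and that the
algebra of coinvariants $B=A^{coH}$ is a $K$-submodule, with inclusion
$\iota:B\to A$. These conditions are part of the definition of a
$K$-equivariant Hopf--Galois extension in \cite{ALP}; the Galois condition
will not be used. They hold again for $K_\F$ and $B_\F\subseteq A_\F$, with
the same maps $\delta$ and $\iota$.

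\subsection{The gauge Lie algebra}
The \textbf{infinitesimal gauge transformations} are
\[
\aut=\{\psi\in\Der(A)\mid\delta\psi=(\psi\ot\id_H)\delta\,,\ \psi\iota=0\}\,.
\]
The two extra conditions are stable under composition and, by \eqref{natural},
under $K$. So $\aut$ is a braided Lie subalgebra of $\Der(A)$. Like the
Leibniz rule, they are linear equations with equivariant coefficients, and we
treat them in the same way.

\begin{prop}[{\cite[Prop.~8.1]{ALP}}]\label{prop:gauge}
The map $\dd$ restricts to an isomorphism $\aut_\F\to\autF$ of braided Lie
algebras.
\end{prop}

\begin{proof}
The twist acts as the identity on $A\ot H$, since
$(\id\ot\varepsilon)\F=1$. So by Proposition~\ref{prop:D}\,(i),\,(iii),
\[
\dd\big(\delta\psi-(\psi\ot\id_H)\delta\big)
=\delta\,\dd(\psi)-(\dd(\psi)\ot\id_H)\,\delta\,,\qquad
\dd(\psi\iota)=\dd(\psi)\,\iota\,.
\]
As $\dd$ is injective, $\psi$ satisfies the two conditions if and only if
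$\dd(\psi)$ does. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The gauge Hopf algebra}
The enveloping algebra $U=\U(\g)$ of a braided Lie algebra $\g$ is universal
among the $K$-module algebras receiving an equivariant bracket-preserving map
from $\g$, and it is generated by the image of $\g$. Let $U\boxtimes U$ be
$U\ot U$ with the product $(m\ot m)(\id\ot\Psi\ot\id)$. The coproduct
$\Delta_U:U\to U\boxtimes U$ and the counit of the braided Hopf algebra $U$
are, by definition, the algebra maps with $\Delta_U(u)=u\ot1+1\ot u$ and
$\varepsilon_U(u)=0$ for $u\in\g$. Its twist $U_\F$ has product $m\bF$,
coproduct $\F\Delta_U$, and the same counit and antipode.

\begin{cor}[{\cite[Cor.~8.2]{ALP}}]
The map $\dd$ extends to isomorphisms of braided Hopf algebras
$\U(\Der(A))_\F\simeq\U(\Der(A_\F))$ and $\U(\aut)_\F\simeq\U(\autF)$.
\end{cor}

\begin{proof}
Let $\g$ be $\Der(A)$ or $\aut$, and $U=\U(\g)$. It suffices to identify
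$U_\F$ with $\U(\g_\F)$. If $f$ is equivariant, $f\ot f$ commutes with $\bF$.
So $f$ preserves a product, or a bracket, if and only if it preserves its
twist. Every $K_\F$-module algebra is the twist of a $K$-module algebra, so by
\eqref{comm} the algebra $U_\F$ has the universal property of $\U(\g_\F)$.

Next consider the equivariant algebra maps $i(x)=x\ot1$ and $j(y)=1\ot y$ from
$U$ to $U\boxtimes U$. They satisfy $[j(y),i(x)]=0$ for all $x,y$, and by
\eqref{comm} this remains true in $(U\boxtimes U)_\F$. Therefore
\[
x\ot y\longmapsto i(x)\bullet_\F j(y)=\bF(x\ot y)
\]
is an algebra isomorphism from $U_\F\boxtimes U_\F$, formed with $\Psi_\F$,
onto $(U\boxtimes U)_\F$. It follows that
$\F\Delta_U:U_\F\to U_\F\boxtimes U_\F$ is an algebra map. Since
$(\varepsilon\ot\id)\F=1=(\id\ot\varepsilon)\F$, it sends $u\in\g$ to
$u\ot1+1\ot u$. It is thus the coproduct of $\U(\g_\F)$. The counits agree,
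being algebra maps that vanish on $\g$. The antipodes agree by uniqueness,
because $S_U\ot\id$ and $\id\ot S_U$ commute with $\F$.
\end{proof}

\appendix

\section{Invertibility of gauge transformations}

This appendix involves no braiding and is not used above. Let
$B=A^{coH}\subseteq A$ be Hopf--Galois, meaning that
\[
\chi:A\ot_BA\to A\ot H\,,\qquad x\ot a\mapsto xa_{(0)}\ot a_{(1)}
\]
is bijective. Write $\chi^{-1}(1\ot h)=h^{\langle1\rangle}\ot
h^{\langle2\rangle}$. The first half of the next proof is the standard
argument of Schneider \cite[Rem.~3.11]{Schneider}. The second half replaces
its use of faithful flatness by the remark that a retract of an isomorphism is
an isomorphism.

\begin{thm}[{\cite[Thm.~6.2]{ALP}}]
Every $H$-comodule algebra map $\G:A\to A$ with $\G|_B=\id$ is bijective, with
$\G^{-1}(a)=a_{(0)}\,\G({a_{(1)}}^{\langle1\rangle})\,
{a_{(1)}}^{\langle2\rangle}$. Hence these maps form a group.
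\end{thm}

\begin{proof}
Let $M$ be $A$ with the right action $x\cdot a=x\G(a)$. Applying $M\ot_A-$ to
the left $A$-linear bijection $\chi$ gives a bijection
\[
\chi_M:A\ot_BA\to A\ot H\,,\qquad x\ot a\mapsto x\G(a_{(0)})\ot a_{(1)}\,,
\]
with inverse $x\ot h\mapsto x\G(h^{\langle1\rangle})\ot h^{\langle2\rangle}$.
Put $T=\id\ot_B\G$. Since $\G$ is a comodule map, $\chi_M=\chi T$, so $T$ is
bijective.

Let $i(a)=1\ot a$, $p(x\ot a)=xa$ and $q(x\ot a)=\G(x)a$. Then
\[
i\G=Ti\,,\qquad \G p=qT\,,\qquad pi=qi=\id\,.
\]
Thus $pT^{-1}i=p\,\chi_M^{-1}\chi\, i$ is a two-sided inverse of $\G$, and it
is given by the stated formula.
\end{proof}

\end{document}
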